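# Rankin–Selberg $L$-functions at and beyond the Weyl barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f,g$ be Hecke cusp forms for $SL_2(\mathbb Z)$. We prove that $L(\frac12+it,f\otimes g)\ll |t|^{2/3}(\log |t|)^{7/6}$, sharpening the bound $|t|^{2/3+\varepsilon}$ of Blomer, Jana and Nelson. We also prove a power saving in $\sum_{n\asymp N}\lambda_f(n)\lambda_g(n)n^{-it}$ from $N\ge |t|^{1+\delta}$ onwards, where the Weyl bound requires $N\ge|t|^{4/3+\delta}$. As a consequence we beat the Weyl bound by a power of $|t|$ on every line $\Re s=\sigma$ with $\frac12<\sigma<1$.

## 1. Introduction

Let $f,g$ be Hecke cusp forms for $\Gamma=SL_2(\mathbb Z)$, each holomorphic or Maass, possibly equal. Put
$$D(s)=\sum_{n\ge1}\lambda_f(n)\lambda_g(n)n^{-s},\qquad L(s,f\otimes g)=\zeta(2s)D(s).$$
Implied constants may depend on $f$ and $g$. For $V\in C_c^\infty(0,\infty)$ put
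$$S(N,T)=\sum_{n\ge1}\lambda_f(n)\lambda_g(n)\,n^{-iT}\,V(n/N).$$
Let $\mu(\sigma)$ be the infimum of the $\mu$ such that $L(\sigma+it,f\otimes g)\ll|t|^\mu$ for $|t|\ge2$.

### Known results

Convexity gives $\mu(\frac12)\le1$. Subconvexity was proved by Bernstein–Reznikov [BR], where the exponent $5/6$ is implicit for Maass forms, and by Michel–Venkatesh [MV]. Acharya, Sharma and Singh [ASS] obtained the exponent $15/16$ by the delta method.

The best bound known to me is due to Blomer, Jana and Nelson [BJN, Theorem 2], who extended work of Suvitie [Su]:
$$\int_T^{T+T^{1/3}}|L(\tfrac12+it,f\otimes g)|^2dt\ll T^{4/3+\varepsilon},\qquad L(\tfrac12+iT,f\otimes g)\ll T^{2/3+\varepsilon}.\tag{1.1}$$
A second proof, for holomorphic forms of equal weight, is in [A+]. A spectral-aspect analogue is in [W].

The bound (1.1) gives cancellation in $S(N,T)$ for $N\ge T^{4/3+\delta}$. By interpolation it also gives
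$$\mu(\sigma)\le\tfrac43(1-\sigma)\qquad(\tfrac12\le\sigma\le1).\tag{1.2}$$
I know of no improvement of either consequence for general $f,g$. In degree two, the corresponding barriers were passed in [HMQ] and [HMSS].

### New results

**Theorem 1.** *For $T\ge2$,*
$$\int_T^{T+T^{1/3}}\left|\frac{L(\frac12+it,f\otimes g)}{\zeta(1+2it)}\right|^2dt\ll T^{4/3},\tag{1.3}$$
*and*
$$L(\tfrac12\pm iT,f\otimes g)\ll T^{2/3}(\log T)^{7/6}.\tag{1.4}$$

**Theorem 2.** *Let $j\ge3$ be an integer, and let $2\le T\le N\le T^{1+4/(2j-3)}$. Then*
$$S(N,T)\ll_j N\left(\frac{T^{j+2}}{N^{j}}\right)^{1/(2^{j+1}-4)}\log T,\tag{1.5}$$
*uniformly for $V$ in a bounded subset of $C_c^\infty(0,\infty)$. In particular, for every $\delta>0$ there is $\eta>0$ such that*
$$S(N,T)\ll NT^{-\eta}\qquad(T^{1+\delta}\le N\le T^2).\tag{1.6}$$

The conductor is $T^4$, so the threshold for a power saving drops from its cube root to its fourth root.

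**Corollary 3.** *We have $\mu(\sigma)<\frac43(1-\sigma)$ for every $\sigma\in(\frac12,1)$. More precisely,*
$$\mu(\sigma)\le\frac43(1-\sigma)-\frac{\sigma-\frac12}{357}\quad\Big(\frac12\le\sigma\le\frac{35}{36}\Big),\qquad \limsup_{\sigma\to1^-}\frac{\mu(\sigma)}{1-\sigma}\le1.$$

On the central line itself, Theorem 1 replaces $T^\varepsilon$ by a power of $\log T$ and does not lower the exponent $2/3$. The power savings are those of Theorem 2 and Corollary 3.

### Method and credit

We use automorphic distributions, as in [Sch] and [MS].

The proof of Theorem 1 follows the period method of [BR] and [MV]. The use of a degenerate phase at scale $T^{-1/3}$ goes back to [BR], as does a uniform $L^4$ bound for $K$-types of Maass forms. Here both test vectors are localised at that scale, which is what reaches the Weyl exponent. We prove the required $L^4$ bound by the broad–narrow argument of Bourgain and Guth [BG].

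For Theorem 2 we write $S(N,T)$ as an average of sums of unitary operators indexed by the points of a lattice. We then run van der Corput's differencing method (see [GK]) on these non-commuting operators.

## 2. Automorphic distributions

Let $G=SL_2(\mathbb R)$ act by Möbius transformations, and give $X=\Gamma\backslash G$ its invariant probability measure.

If $f$ is holomorphic of weight $k$, put $\nu_f=(1-k)/2$ and $\lambda_f(n)=0$ for $n<0$. If $f$ is a Maass form with eigenvalue $\frac14+r^2$, put $\nu_f=ir$ and $\lambda_f(-n)=\pm\lambda_f(n)$ according to its parity. Do the same for $g$. Set $\nu_1=\nu_f$ and $\nu_2=\overline{\nu_g}$, and define
$$\tau_1(u)=\sum_{n\ne0}\lambda_f(n)|n|^{-\nu_1}e(nu),\qquad \tau_2(u)=\sum_{n\ne0}\lambda_g(n)|n|^{-\nu_2}e(-nu).$$
Write
$$\kappa_1=-\Re\nu_1,\quad \kappa_2=-\Re\nu_2,\quad \nu=\nu_1+\nu_2,\quad \kappa=\kappa_1+\kappa_2\ge0 .$$

Let $(\tau,\nu_0,\kappa_0)$ denote either $(\tau_1,\nu_1,\kappa_1)$ or $(\tau_2,\nu_2,\kappa_2)$. We use two standard facts [Sch, MS]. They express automorphy and the boundedness of smooth vectors in a cuspidal representation.

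**(A1)** There are tempered distributions $\tau^x$ on $\mathbb R$, indexed by $x\in X$, with $\tau^1=\tau$ and
$$\tau^{xh}(u)=|cu+d|^{2\nu_0-1}\tau^x(hu)\qquad\text{for }h=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in G,\quad cu+d\neq0.$$

**(A2)** For $\varphi\in C_c^\infty(\mathbb R)$, the function $x\mapsto\langle\tau^x,\varphi\rangle$ is smooth and rapidly decreasing on $X$. There is $A_0$ such that $\sup_x|\langle\tau^x,\varphi\rangle|\ll\|\varphi\|_{C^{A_0}}$ for all $\varphi$ supported in $[-1,1]$.

By (A1), whenever $\varphi\circ h$ is compactly supported,
$$\langle\tau^x,(\varphi\circ h)\,(h')^{1/2+\nu_0}\rangle=\langle\tau^{xh^{-1}},\varphi\rangle.\tag{2.1}$$
In particular, with $hu=(u-u_0)/\delta$,
$$\big\langle\tau^x,\varphi\big(\tfrac{\cdot-u_0}\delta\big)\big\rangle=\delta^{1/2+\nu_0}\langle\tau^{xh^{-1}},\varphi\rangle.\tag{2.2}$$

The next lemma is a form of Wilton's bound.

**Lemma 4.** *For $M\ge1$ and $x\in X$ there is a smooth function $a=a(\cdot\,;x,M)$, bounded uniformly in $x$ and $M$, with the following property. Let $\psi$ be supported in $[-2,2]$, and let $\Theta$ be real with $|\Theta'|\le5$ on $\operatorname{supp}\psi$. Then for every $A$,*
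$$\langle\tau^x,\psi e^{iM\Theta}\rangle=M^{1/2+\kappa_0}\int a\,\psi\, e^{iM\Theta}\,du+O(M^{-A}).$$
*The constant depends only on $A$ and on bounds for finitely many derivatives of $\psi$ and $\Theta$. The same holds in two variables for $\tau_1^x\otimes\tau_2^x$, with $M^{1+\kappa}a_1\otimes a_2$ in place of $M^{1/2+\kappa_0}a$.*

*Proof.* Every translate of $\tau^x$ is of the form $\tau^{x'}$. So (A2) and a partition of unity give, for Schwartz functions $\varphi$,
$$\sup_x|\langle\tau^x,\varphi\rangle|\ll\sum_{r\le A_0+1}\|\varphi^{(r)}\|_{L^1}.\tag{2.3}$$

Fix an even $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-10,10]$. Let $\Pi_M$ be the operator that multiplies $e^{i\xi u}$ by $\chi(\xi/M)$, and put $a=M^{-1/2-\kappa_0}\Pi_M\tau^x$. Then $a\ll1$ by (2.3) and by (2.2) with $\delta=1/M$.

Let $\varphi=\psi e^{iM\Theta}$. Integration by parts shows that $\hat\varphi(\xi)$ and its derivatives are $O(|\xi|^{-A})$ for $|\xi|\ge10M$. Hence (2.3), applied to $\varphi-\Pi_M\varphi$, gives the stated error. The two-variable case is identical. ∎

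Let $x(\xi,y,z)\in G$ act by $u\mapsto\xi+yu/(1+zu)$ and have bottom row $y^{-1/2}(z,1)$. In these coordinates Haar measure is proportional to $y^{-2}d\xi\,dy\,dz$.

Let $I_1=(-\frac1{10},\frac1{10})$ and $I_2=1+I_1$. For $\Psi\in C_c^\infty(I_1\times I_2)$ put
$$F_\Psi(x)=\langle\tau_1^x\otimes\tau_2^x,\Psi\rangle .$$
Define also
$$Q(\Delta)=\sum_{n\ne0}\lambda_f(n)\lambda_g(n)|n|^{-\nu}e(-n\Delta),\qquad\Delta_z=\frac{u'-u}{(1+zu)(1+zu')}.$$
By (A1) and orthogonality, for $|z|\le\frac1{10}$,
$$\int_0^1F_\Psi(x(\xi,y,z))\,d\xi=y^{1-\nu}\iint\Psi(u,u')(1+zu)^{2\nu_1-1}(1+zu')^{2\nu_2-1}Q(y\Delta_z)\,du\,du'.\tag{2.4}$$
The right side is evaluated term by term. Since $\partial_u\Delta_z\ne0$, the $n$-th integral is $O((1+|n|y)^{-A})$.

## 3. An $L^4$ bound without loss

**Proposition 5.** *There is $A_1$ such that, for all $\psi\in C_c^\infty(-1,1)$ and $M\ge1$, the function*
$$F_{\psi,M}(x)=M^{-\kappa_0}\langle\tau^x,\psi(u)e^{\pm iMu}\rangle$$
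*satisfies $\|F_{\psi,M}\|_{L^4(X)}\ll\|\psi\|_{C^{A_1}}$, uniformly in $M$.*

*Proof.* Fix $A_1$ large. Let $C(M)$ be the supremum of $\|F_{\psi,M}\|_4$ over $\|\psi\|_{C^{A_1}}\le1$. By (A2), $C(M)$ is bounded for bounded $M$.

Fix $\chi\in C_c^\infty(-1,1)$ with $\sum_m\chi(u-m)=1$, and let $P$ be a large integer. Write
$$F=F_{\psi,M}=\sum_{|m|\le P}F_m,$$
where $F_m$ is formed with $\psi_m(u)=\psi(u)\chi(Pu-m)$. Comparing each term with the largest one gives, pointwise,
$$|F|\le5\Big(\sum_m|F_m|^4\Big)^{1/4}+\sum_{|m-n|\ge3}|F_mF_n|^{1/2}.\tag{3.1}$$

*Single terms.* Suppose $M\ge P$. By (2.2), $|F_m|$ is a right translate of $P^{-1/2}|F_{\tilde\psi,M/P}|$, where $\tilde\psi(u)=\psi(\frac{u+m}P)\chi(u)$. We have $\|\tilde\psi\|_{C^{A_1}}\le C_1$ with $C_1$ independent of $P$. Therefore
$$\|F_m\|_4\le C_1P^{-1/2}C(M/P).\tag{3.2}$$

*Separated terms.* We claim that
$$\|F_mF_n\|_2\ll_P1\qquad(|m-n|\ge3).\tag{3.3}$$
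Let $h=x(0,y,z)$, with $(y,z)$ in a small fixed neighbourhood of $(1,0)$. By (2.1) and Lemma 4,
$$(F_mF_n)(xh^{-1})=M\iint a(u_1)a(u_2)\,b(y,z,u_1,u_2)\,e^{\pm iM(hu_1+hu_2)}du_1du_2+O_P(1),$$
where
$$b=\psi_m(hu_1)\psi_n(hu_2)\,\big(h'(u_1)h'(u_2)\big)^{1/2+\nu_0},$$
and $a$ does not depend on $(y,z)$. The mixed Hessian of $hu_1+hu_2$ with respect to $(y,z)$ and $(u_1,u_2)$ has determinant
$$\frac{2(hu_1-hu_2)}{(1+zu_1)^2(1+zu_2)^2}.$$
On the support of $b$ this is $\gg1/P$ in absolute value.

Hörmander's theorem [H] concerns an operator on $L^2(\mathbb R^2)$ with kernel $b\,e^{iM\phi}$, where $b$ is compactly supported and the mixed Hessian of $\phi$ is non-degenerate on the support. It says that the norm is $O(M^{-1})$, with a constant involving finitely many derivatives of $b$.

Insert a smooth cutoff in $(y,z)$ and apply this theorem. Since $a\ll1$, we get
$$\iint|(F_mF_n)(xh^{-1})|^2\,dy\,dz\ll_P1$$
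uniformly in $x$. Integrating over $x$ and using right invariance gives (3.3).

*Conclusion.* By (3.1)–(3.3),
$$C(M)\le5C_1(2P+1)^{1/4}P^{-1/2}\,C(M/P)+O_P(1).$$
Choose $P$ so that the coefficient is at most $\frac12$, and iterate. ∎

## 4. Proof of Theorem 1

We may assume that $T$ is large. In this section $\delta=T^{-1/3}$.

### 4.1. Test vectors

Let $c_0>0$ be a small absolute constant. Fix a smooth $\psi\ge0$ supported on $[-c_0,c_0]$ and positive in the interior. Define $p_1,p_2\in G$ by
$$p_1u=\frac u{1-u},\qquad p_2u'=1-\frac1{u'} .$$
Take $\Psi=\varphi_1\otimes\varphi_2$, where
$$\varphi_1(u)=\psi\Big(\frac{p_1u}\delta\Big)e^{-iTp_1u}\,p_1'(u)^{1/2+\nu_1},\qquad \varphi_2(u')=\psi\Big(\frac{p_2u'}\delta\Big)e^{iTp_2u'}\,p_2'(u')^{1/2+\nu_2}.$$

By (2.1), (2.2) and Proposition 5 with $M=T\delta$, the function $x\mapsto\langle\tau_1^x,\varphi_1\rangle$ has $L^4$ norm
$$\ll\delta^{1/2-\kappa_1}(T\delta)^{\kappa_1}=\delta^{1/2}T^{\kappa_1}.$$
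The same holds with index $2$. Hence
$$\|F_\Psi\|_2\ll\delta\, T^\kappa.\tag{4.1}$$

### 4.2. Bessel's inequality

For $\Re s>1$ and $|z|\le\frac1{10}$ put
$$\hat F(s,z)=\int_0^\infty\!\!\int_0^1F_\Psi(x(\xi,y,z))\,y^{s-2}\,d\xi\,dy.$$
Define $\epsilon\in\{0,\pm1\}$ by $\lambda_f(-n)\lambda_g(-n)=\epsilon\lambda_f(n)\lambda_g(n)$ for $n>0$. Integrating (2.4) term by term gives
$$\hat F(s,z)=D(s)\,\gamma(s)\,J(s,z),$$
where
$$\gamma(s)=(2\pi)^{\nu-s}\,\Gamma(s-\nu)\big(e^{-i\pi(s-\nu)/2}+\epsilon e^{i\pi(s-\nu)/2}\big),$$
$$J(s,z)=\iint\Psi(u,u')(1+zu)^{2\nu_1-1}(1+zu')^{2\nu_2-1}\Delta_z^{\nu-s}\,du\,du'.$$
This formula continues $\hat F$ meromorphically. By Stirling's formula, $|\gamma(\frac12+it)|\asymp t^\kappa$ for large $t>0$.

Let $\phi\in C_c^\infty(I_1)$. Up to a constant, $\int\hat F(s,z)\phi(z)\,dz$ is the unfolded integral of $F_\Psi$ against the Eisenstein series attached to the section $y^s\phi(z)$. On $\Re s=\frac12$ this section has norm $\|\phi\|_2$ in the unitary principal series. Bessel's inequality for the continuous spectrum of $L^2(X)$ (see [GJ]) therefore gives
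$$\int_{\mathbb R}\int_{I_1}|\hat F(\tfrac12+it,z)|^2\,dz\,dt\ll\|F_\Psi\|_2^2.\tag{4.2}$$

### 4.3. The local integral

**Lemma 6.** *If $T\le t\le T+T^{1/3}$ and $|z|\le c_0\delta$, then $|J(\frac12+it,z)|\gg T^{-5/6}$.*

*Proof.* Put $u'=1+w$. The integrand of $J(\frac12+it,z)$ is
$$\psi(p_1u/\delta)\,\psi(p_2u'/\delta)\,b_0(u,w,z)\,e^{iT\Phi}\,\Delta_z^{-i(t-T)}.$$
Here $b_0$ is a fixed smooth function with $b_0(0,0,0)=1$, and
$$\Phi=-\log(1+w-u)+\log(1+zu)+\log(1+z+zw)-\frac u{1-u}+\frac w{1+w}.$$
Taylor expansion gives
$$\Phi=z-\tfrac12(u+w-z)^2+R(u,w,z),$$
where $R$ vanishes to order three at the origin. The quadratic part has rank one, and this is the reason for the choice of $p_1$ and $p_2$.

Substitute $(u,w,z)=\delta(U,W,Z)$. Then
$$J(\tfrac12+it,z)=\delta^2e^{iTz}\iint b(U,W)\,e^{-iT^{1/3}(U+W-Z)^2/2}\,dU\,dW.$$
Since $T\delta^3=1$ and $(t-T)\delta\le1$, the function $b$ lies in a bounded subset of $C_c^\infty(\mathbb R^2)$. Moreover
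$$b=\psi(U)\psi(W)e^{i\theta}+O(\delta),\qquad\theta=TR-(t-T)\log\Delta_z=O(c_0),$$
with an absolute constant in the last estimate. Choose $c_0$ so that $|\theta|\le1$.

Stationary phase in $W$ gives
$$|J(\tfrac12+it,z)|=\sqrt{2\pi}\,\delta^2T^{-1/6}\Big(\Big|\int b(U,Z-U)\,dU\Big|+O(T^{-1/3})\Big).$$
The real part of the last integral is at least $\frac12(\psi*\psi)(Z)-O(\delta)$. This is $\gg1$ for $|Z|\le c_0$. ∎

Combining (4.1), (4.2) and Lemma 6, we obtain
$$T^{2\kappa}\cdot T^{-5/3}\cdot\delta\int_T^{T+T^{1/3}}|D(\tfrac12+it)|^2dt\ll\delta^2T^{2\kappa}.$$
This is (1.3).

### 4.4. The pointwise bound

For $|\Re s|\le\frac14$ put
$$H(s)=L(\tfrac12+iT+s,f\otimes g)\,e^{s^2},\qquad I(\sigma)=\int_{\mathbb R}|H(\sigma+iv)|^2dv .$$
By the three lines theorem for $L^2$ means, $\log I$ is convex. Also $I(\pm\frac14)\le T^{O(1)}$. Hence $I(\sigma)\ll I(0)+1$ for $|\sigma|\le1/\log T$.

The mean value inequality on the disc $|s|\le1/\log T$ now gives
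$$|H(0)|^2\ll(I(0)+1)\log T .$$
By (1.3),
$$I(0)\ll1+T^{4/3}\max_{|t-T|\le\log T}|\zeta(1+2it)|^2 .$$
The Vinogradov–Korobov bound $\zeta(1+it)\ll(\log t)^{2/3}$ [Ti, §6.19] yields (1.4) with the plus sign. The minus sign follows by complex conjugation. ∎

## 5. Van der Corput's method for unitary operators

For a unitary-valued function $y$ on an interval, define
$$(\nabla_hy)(t)=y(t)^{-1}y(t+h).$$
All norms of operators are operator norms.

### 5.1. A derivative test

**Lemma 7.** *Let $j\ge3$, $C\ge1$, $L\ge1$ and $C\lambda\ge L^{-3/2}$. Let $x(m)=e^{i\phi(m)}y(m)$ be defined on an interval of at most $CL$ integers, with $y(m)$ unitary and $\phi$ real and smooth. Suppose that on the convex hull of the interval*
$$\lambda\le|\phi^{(j)}|\le C\lambda,\qquad|\phi^{(j+1)}|\le C\lambda/L .$$
*Suppose also that, for positive integers $h_i$ and wherever the left sides are defined,*
$$\|\nabla_{h_1}\cdots\nabla_{h_j}y-1\|\le\frac\lambda{10}h_1\cdots h_j,\qquad\|\nabla_{h_1}\cdots\nabla_{h_{j+1}}y-1\|\le\frac{C\lambda}Lh_1\cdots h_{j+1}.$$
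*Then*
$$\Big\|\sum_mx(m)\Big\|\ll_{j,C}L\,\lambda^{1/(2^j-2)}\log2L.$$

*Proof.* We may assume $C\lambda\le1$, since otherwise the bound is trivial. Write $s(x)=L^{-1}\|\sum_m x(m)\|$.

Let $\xi$ be a unit vector and $H'\le L$ a positive integer. Extend $x$ by zero, and apply Cauchy–Schwarz to
$$H'\sum_mx(m)\xi=\sum_n\sum_{h=1}^{H'}x(n+h)\xi .$$
This gives van der Corput's inequality, which then holds for all real $1\le H'\le L$:
$$s(x)^2\ll\frac1{H'}+\frac1{H'}\sum_{1\le h\le H'}s(\nabla_hx).$$

Put $r=j-1$. Define $H$ by $H^{2-2^{1-r}}=(C\lambda)^{-1}$, so that $1\le H\le L$. Put $H_i=H^{2^{i-r}}$ for $1\le i\le r$. Then $H_1\cdots H_r=(C\lambda)^{-1}$. Iterating the inequality gives
$$s(x)^{2^r}\ll\frac1H+\frac1{H_1\cdots H_r}\sum_{h_1\le H_1}\cdots\sum_{h_r\le H_r}s(\nabla_{h_r}\cdots\nabla_{h_1}x).\tag{5.1}$$

Fix $h_1,\dots,h_r$, with product $\mathbf h$. Put
$$\tilde x=\nabla_{h_r}\cdots\nabla_{h_1}x,\qquad q=\nabla_1\tilde x .$$
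By hypothesis $q=e^{i\theta}Y$, where
$$\lambda\mathbf h\le|\theta|\le C\lambda\mathbf h\le1,\qquad \|Y-1\|\le\lambda\mathbf h/10 .$$
Hence $q-1$ is invertible, and $\|(q-1)^{-1}\|\le2/(\lambda\mathbf h)$. The hypotheses of order $j+1$ give
$$\|q(m+1)-q(m)\|=\|(\nabla_1q)(m)-1\|\ll\lambda\mathbf h/L.$$
By the resolvent identity, $(q-1)^{-1}$ has total variation $O(1/(\lambda\mathbf h))$.

As in the Kusmin–Landau inequality, we write
$$\tilde x(m)=\big(\tilde x(m+1)-\tilde x(m)\big)\,(q(m)-1)^{-1}$$
for all but the last $m$, and sum by parts. This gives $s(\tilde x)\ll1/(L\lambda\mathbf h)$.

So the right side of (5.1) is $\ll H^{-1}+L^{-1}(\log2L)^r\ll H^{-1}(\log 2L)^r$. Finally, $H^{-2^{-r}}=(C\lambda)^{1/(2^j-2)}$. ∎

### 5.2. A smooth family of unitary operators

Let $\mathcal D=-iT^{-1}\frac d{du}$ on $L^2(\mathbb R)$. Fix real functions $\alpha\in C_c^\infty(\mathbb R^2)$ and $\beta\in C_c^\infty(\mathbb R)$ such that
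$$\alpha(z,u)=\log(1+zu)\quad(|z|\le\tfrac1{10},\ |u|\le2),\qquad\beta(\xi)=-\log\xi\quad(\tfrac14\le\xi\le4).$$
Define the unitary operators
$$M_z=e^{-iT\alpha(z,u)},\qquad K=e^{iT\beta(\mathcal D)},\qquad U(z)=M_zKM_z .$$

Let $\mathcal A$ be the space of Weyl quantisations $b^w(u,\mathcal D)$ of symbols $b$ all of whose derivatives are bounded. A family in $\mathcal A$ is called *bounded* if these bounds hold uniformly, in particular uniformly in $T$. We need three facts, each uniform on bounded families.

1. Elements of $\mathcal A$ are bounded on $L^2$ [Z, Theorem 4.23].
2. If $A,A'\in\mathcal A$, then $T[A,A']$, $T[u,A]$ and $T[\mathcal D,A]$ lie in $\mathcal A$ [Z, Theorem 4.18].
3. Conjugation by $M_z^{\pm1}$ or $K^{\pm1}$ preserves $\mathcal A$.

The third fact is a case of Egorov's theorem. It also follows from Beals's theorem [Z, Theorem 8.3], which says that an operator lies in $\mathcal A$ if, for every $n$, its $n$-fold commutators with $u$ and $\mathcal D$ have norm $O(T^{-n})$. Indeed, conjugation by $M_z^{\pm1}$ or $K^{\pm1}$ changes $u$ and $\mathcal D$ only by elements of $\mathcal A$, so the first two facts verify this criterion.

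Let $p$ be a finite-dimensional parameter. Call a family $A(p)$ *tame* if it and each of its $p$-derivatives are bounded in $\mathcal A$. Call a unitary family $Y(p)$ *admissible* if:

* conjugation by $Y(p)^{\pm1}$ preserves bounded families, uniformly in $p$; and
* $\Omega=T^{-1}Y^{-1}\partial Y$ is tame for each first-order partial derivative $\partial$.

The families $M_z$ and $K$ are admissible.

Conjugation by an admissible family preserves tame families. This follows by induction on the number of derivatives, using the second fact and the identities
$$\partial(Y^{-1}AY)=Y^{-1}(\partial A)Y+T[Y^{-1}AY,\Omega],$$
$$\partial(YAY^{-1})=Y\big(\partial A+T[\Omega,A]\big)Y^{-1}.$$
The logarithmic derivatives of $Y_1Y_2$ and of $Y^{-1}$, divided by $T$, are $Y_2^{-1}\Omega_1Y_2+\Omega_2$ and $-Y\Omega Y^{-1}$. Hence products and inverses of admissible families are admissible.

**Lemma 8.** *Let $Z$ be a smooth real function on an interval, let $0\le\omega\le1$, and put $y(t)=U(\omega Z(t))$. For $r\ge1$ and real $h_i\ge0$,*
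$$\|\nabla_{h_1}\cdots\nabla_{h_r}y-1\|\ll\omega\, T\,h_1\cdots h_r$$
*wherever the left side is defined. The constant depends only on $r$ and on bounds for $Z$ and its derivatives.*

*Proof.* Regard $Y=\nabla_{h_1}\cdots\nabla_{h_r}y(t)$ as a function of $(t,\omega,h_1,\dots,h_r)$. It is a word in the operators
$$U\Big(\omega Z\big(t+\textstyle\sum_{i\in I}h_i\big)\Big)^{\pm1},\qquad I\subset\{1,\dots,r\}.$$
So $Y$ is admissible, and $\Omega=T^{-1}Y^{-1}\partial_\omega Y$ is tame.

If some $h_i=0$, then $Y=1$ and hence $\Omega=0$. Integrating $\partial_{h_1}\cdots\partial_{h_r}\Omega$ over $\prod_i[0,h_i]$ therefore gives $\|\Omega\|\ll h_1\cdots h_r$.

Finally, $Y=1$ when $\omega=0$. Integrating $\partial_\omega Y=TY\Omega$ in $\omega$ proves the lemma. ∎

## 6. Proof of Theorem 2

Put
$$B=(N/T)^{1/2},\qquad E=(T/B^j)^{1/(2^j-2)}\log T.$$
The hypothesis on $N$ says that $B^{j-3/2}\le T$. In particular $E\gg B^{-1/4}$. We must show that $S(N,T)\ll NE$.

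The Rankin–Selberg bound gives $S(N,T)\ll N$, so we may assume that $B$ is large.

### Step 1. Fourier inversion

We have $S(N,T)=\langle Q,\Xi\rangle$, where
$$\Xi(\Delta)=\int\xi^{\nu-iT}V(\xi/N)e(\xi\Delta)\,d\xi=N^{1+\nu-iT}\int\xi^\nu V(\xi)\,e^{iT(\varrho\xi-\log\xi)}d\xi$$
and $\varrho=2\pi B^2\Delta$.

If $\varrho$ lies outside a suitable compact subset of $(0,\infty)$, there is no stationary point. There $\Xi$ and its derivatives are $O(T^{-A}(1+|\Delta|)^{-2})$.

For $\varrho\asymp1$ the last integral equals
$$\varrho^{\,iT-1-\nu}\int\xi^\nu V(\xi/\varrho)\,e^{iT(\xi-\log\xi)}d\xi .$$
By the second derivative test, this new integral and all its $\varrho$-derivatives are $O(T^{-1/2})$. Thus
$$S(N,T)\ll N^{1-\kappa}T^{-1/2}|\langle Q,\Xi_1\rangle|+1,\qquad\Xi_1(\Delta)=\Delta^{iT}V_1(B^2\Delta),\tag{6.1}$$
where $V_1$ lies in a bounded subset of $C_c^\infty(0,\infty)$.

### Step 2. A sum over a lattice

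Let $0<\omega\le\frac1{10}$ be a constant, to be chosen in Step 4. Fix non-zero smooth functions $w,\psi\ge0$, compactly supported in $(-\omega,\omega)$ and $I_1$ respectively.

For $v=(c,d)$ with $d>0$, put $z=c/d$ and $\Delta=\Delta_z/d^2$, and define
$$\Psi_v(u,u')=w(z)\psi(u)\psi(u'-1)\,(cu+d)^{1-2\nu_1}(cu'+d)^{1-2\nu_2}\,\Delta^2\,\Xi_1(\Delta).$$
Put $\Psi_v=0$ for $d\le0$.

Let $\Lambda_x=\mathbb Z^2x$. The primitive vectors of $\Lambda_x$ are the bottom rows of the matrices $\gamma x$ with $\gamma\in\Gamma$. Unfolding and applying (2.4), with $y=d^{-2}$, we find
$$\int_X\sum_{v\in\Lambda_x\text{ primitive}}F_{\Psi_v}(x)\,dx=c_X\iiint w(z)\psi(u)\psi(u'-1)\Big(\int_0^\infty Q(y\Delta_z)\,\Xi_1(y\Delta_z)\,\Delta_z^2\,dy\Big)du\,du'\,dz,$$
where $c_X>0$ is absolute. The inner integral is $\Delta_z\langle Q,\Xi_1\rangle$. Hence
$$\int_X\sum_{v\in\Lambda_x\text{ primitive}}F_{\Psi_v}(x)\,dx=c'\langle Q,\Xi_1\rangle,\tag{6.2}$$
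where $c'>0$ depends only on $w$ and $\psi$.

The function $\Psi_v$ vanishes unless $v/B$ lies in the convex set
$$\mathcal R=\{(c,d):C_0^{-1}\le d\le C_0,\ |c|\le\omega d\}.$$
Here $C_0\ge1$ depends only on the support of $V_1$, and not on $\omega$. We can write
$$\Psi_v=B^{-2-2\nu}\,d^{-2iT}\,\Delta_z^{iT}\;W(v/B,u,u'),$$
where $W$ is supported in $\mathcal R\times I_1\times I_2$ and has bounded derivatives of all orders.

### Step 3. Reduction to an operator norm

By Lemma 4 with $M=T$,
$$F_{\Psi_v}(x)=B^{-2-2\nu}T^{1+\kappa}d^{-2iT}\iint a_1(u)a_2(u')\,\Delta_z^{iT}\,W(v/B,u,u')\,du\,du'+O(T^{-A}).$$
The bounded functions $a_1,a_2$ depend on $x$ but not on $v$.

On $I_1\times I_2$ expand
$$W(p,u,u')=\sum_{k\in\mathbb Z^2}W_k(p)\,e(k_1u+k_2u'),\qquad\|W_k\|_{C^1}\ll(1+|k|)^{-3}.$$
For each $k$, absorb the exponentials and the indicator functions of $I_1,I_2$ into $a_1,a_2$. The resulting functions have $L^2$ norm $O(1)$.

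Fix $\chi\in C_c^\infty(\frac12,\frac32)$ equal to $1$ on $[\frac45,\frac65]$, and let $K_0$ be convolution with $\chi(r)r^{iT}$. On $I_1\times I_2$, the function $\Delta_z^{iT}$ is the kernel of $M_zK_0M_z$.

The argument of Step 1 shows that, uniformly in $\xi\in\mathbb R$,
$$\int\chi(r)r^{iT}e^{-iT\xi r}dr=T^{-1/2}\,m_0(\xi)\,e^{iT\beta(\xi)}+O(T^{-A}),$$
with $m_0$ in a bounded subset of $C_c^\infty(\frac14,4)$. Therefore
$$M_zK_0M_z=T^{-1/2}\big(M_zm_0(\mathcal D)M_z^{-1}\big)\,U(z)+O(T^{-A}).$$
The factor in brackets is tame. In particular it is bounded and Lipschitz in $z$, uniformly in $T$.

A unimodular lattice has $O(B^2)$ primitive vectors of length $O(B)$, so the error terms are negligible. The normalising factors from (6.1) and from this step multiply to
$$N^{1-\kappa}T^{-1/2}\cdot B^{-2+2\kappa}T^{1+\kappa}\cdot T^{-1/2}=NB^{-2}.$$
By (6.1) and (6.2), it therefore suffices to prove
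$$\int_X\Big\|\sum_{v=(c,d)\in\Lambda_x\text{ primitive}}\mathcal W(v/B)\,d^{-2iT}\,U(c/d)\Big\|\,dx\ll B^2E\tag{6.3}$$
for every operator-valued function $\mathcal W$ supported in $\mathcal R$ whose norm and Lipschitz constant are at most $1$.

### Step 4. Proof of (6.3)

Let $1/\rho$ be the length of the shortest non-zero vector of $\Lambda_x$, so that $\rho=\rho(x)\gg1$. We use three elementary facts about unimodular planar lattices:

* the set $\{x:\rho(x)>R\}$ has measure $O(R^{-2})$;
* the covering radius of $\Lambda_x$ is $O(\rho)$;
* $\Lambda_x$ has $O(R^2+R\rho)$ non-zero vectors of length at most $R$, and none if $R<1/\rho$.

The $x$ with $\rho>B^{1/2}$ contribute $O(B)$ to (6.3). So assume $\rho\le B^{1/2}$.

By Möbius inversion, the sum over primitive vectors is a signed sum over $\ell\ge1$ of sums over $v\in\ell\Lambda_x$. The terms with $\ell>B^{1/4}$ contribute
$$\ll\sum_{B^{1/4}<\ell\ll B\rho}\Big(\frac{B^2}{\ell^2}+\frac{B\rho}\ell\Big)\ll B^{7/4}\ll B^2E.$$

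Now let $\ell\le B^{1/4}$. By the covering bound there is a vector $v_1=(c_1,d_1)\in\Lambda_x$ with
$$|c_1|\le\omega d_1,\qquad 1\le d_1\ll_\omega\rho .$$
Put $L=B/(\ell d_1)$. Since $B$ is large, $1\le L\le B$.

Split $\ell\Lambda_x$ into progressions with common difference $\ell v_1$. A progression that meets $B\mathcal R$ contains at least $L$ non-zero points of length $O(B)$. The lattice $\ell\Lambda_x$ has $O(B^2/\ell^2)$ such points. So the number of progressions that meet $B\mathcal R$ is
$$O\big(B^2/(\ell^2L)\big).\tag{6.4}$$

Fix one of them. By convexity, its points in $B\mathcal R$ are
$$(c,d)=(c_*,d_*)+m\ell v_1,\qquad0\le m\le m_*\le C_0L.$$
With $t=m/L$ we have $d=d_*+Bt$ and $c/d=\omega Z(t)$, where
$$Z(t)=\frac{c_*/(\omega B)+t\,c_1/(\omega d_1)}{d_*/B+t}.$$
The function $Z$ and each of its derivatives are bounded in terms of $C_0$ alone, independently of $\omega$.

We apply Lemma 7 with
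$$\phi(m)=-2T\log(d_*+Bm/L),\qquad y(m)=U(\omega Z(m/L)),\qquad\lambda=C_0^{-j}\,TL^{-j}.$$
The conditions on $\phi$ hold with a constant $C=C(j,C_0)$. So does the condition $C\lambda\ge L^{-3/2}$, because $L^{j-3/2}\le B^{j-3/2}\le T$.

By Lemma 8, for $r=j$ and $r=j+1$,
$$\|\nabla_{h_1}\cdots\nabla_{h_r}y-1\|\ll_{j,C_0}\omega\,TL^{-r}h_1\cdots h_r .$$
We now fix $\omega$, small in terms of $j$ and $C_0$, so that the conditions on $y$ hold as well.

Lemma 7 then applies to every subinterval of $[0,m_*]$. The weight $\mathcal W$ has bounded variation along the progression. By partial summation, the progression contributes
$$\ll L\,(T/L^j)^{1/(2^j-2)}\log T\ll L\,(\ell\rho)^{1/2}E,$$
where we used $j/(2^j-2)\le\frac12$.

Multiplying by (6.4) and summing over $\ell$ gives $O(B^2E\rho^{1/2})$. Since $\rho^{1/2}$ is integrable over $X$, this proves (6.3), and with it (1.5).

### Step 5. Proof of (1.6)

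Let $T^{1+\delta}\le N\le T^2$. Write $T=B^\theta$, so that $2\le\theta\le2/\delta$. Choose the integer $j$ with
$$\theta+\tfrac12<j\le\theta+\tfrac32 .$$
Then $3\le j\le2/\delta+\frac32$ and $B^{j-3/2}\le T$, so (1.5) applies. Moreover $T/B^j\le B^{-1/2}\le T^{-\delta/4}$. This gives (1.6). ∎

## 7. Proof of Corollary 3

The case $\sigma=\frac12$ is contained in Theorem 1. Fix $\sigma\in(\frac12,1)$. Then $\zeta(2\sigma+2iT)\ll1$, so it suffices to bound $D(\sigma+iT)$.

Let $V_0\in C_c^\infty[0,\infty)$ equal $1$ near $0$, and let $1\le N_0\le T^2$. Apply Mellin inversion, move the contour to the central line, and use (1.3). The residue at a possible pole $s=1$ is negligible, so
$$D(\sigma+iT)=\sum_n\frac{\lambda_f(n)\lambda_g(n)}{n^{\sigma+iT}}V_0\Big(\frac n{N_0}\Big)+O\big(N_0^{1/2-\sigma}T^{2/3}\big).\tag{7.1}$$
A smooth dyadic partition splits the sum into $O(\log T)$ terms $N^{-\sigma}S(N,T)$ with $N\le N_0$, where the weights $V$ lie in a bounded family.

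**The explicit bound.** Take $N_0=T^{159/119}$. Since $\frac{159}{119}<\frac{15}{11}$, Theorem 2 with $j=7$ gives
$$S(N,T)\ll N^{35/36}T^{1/28}\log T\qquad(N\le N_0).$$
For $N\le T$ this follows already from the trivial bound.

Our choice of $N_0$ makes $N_0^{35/36}T^{1/28}=N_0^{1/2}T^{2/3}$. Hence, for $\sigma\le\frac{35}{36}$, (7.1) gives
$$\mu(\sigma)\le\frac23-\frac{159}{119}\Big(\sigma-\frac12\Big)=\frac43(1-\sigma)-\frac{\sigma-\frac12}{357}.$$
The function $\mu$ is convex and $\mu(1)=0$. So the inequality in (1.2) is also strict for $\frac{35}{36}<\sigma<1$.

**The behaviour near $\sigma=1$.** Fix $\delta>0$, let $\eta$ be as in (1.6), and take $N_0=T^2$. Suppose that $\sigma\ge\max(\frac56,1-\frac\eta2)$.

The error term in (7.1) is then $O(1)$. By (1.6), each term with $N\ge T^{1+\delta}$ is also $O(1)$. The remaining terms are trivially $O(T^{(1+\delta)(1-\sigma)})$.

Thus $\mu(\sigma)\le(1+\delta)(1-\sigma)$ for all $\sigma$ sufficiently close to $1$. ∎
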